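# Optimal Tensor Sketch: Order and Subspace Dimension Add

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahle and Knudsen embed any $\lambda$-dimensional subspace of order-$c$ tensors with a recursive sketch of width $\tilde O(c\lambda/\varepsilon^2)$. The product $c\lambda$ persists in later work. We replace it by the sum $c+\lambda$, with a sketch that runs in nearly linear time per node. For Kronecker products of Gaussian matrices we determine the exact order of the width, $(\lambda+c\log(\lambda/\delta))/\varepsilon^2$. We show that this is also the optimal average width of a tree sketch.

## 1. Introduction

A random matrix $S$ is a **$(\lambda,\varepsilon,\delta)$-OSE** (oblivious subspace embedding) if, for every $U$ with at most $\lambda$ orthonormal columns,
$$\Pr\big[\|U^TS^TSU-I\|>\varepsilon\big]\le\delta .$$
Throughout, $\varepsilon,\delta\in(0,1/2]$, all spaces are real, and $C$ denotes a sufficiently large absolute constant. Put
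$$L=\log\frac{2\lambda}{\delta},\qquad \Lambda=\log\frac{2cd\lambda}{\varepsilon\delta},\qquad m_*=\frac{\lambda+cL}{\varepsilon^2}.$$
The notation $\tilde O$ hides powers of $\Lambda$.

A **tree sketch** is a linear map on $(\mathbb R^d)^{\otimes c}$ described by a binary tree with $c$ leaves. On input $x_1\otimes\dots\otimes x_c$, leaf $i$ applies a matrix to $x_i$. Each internal node applies a matrix to the tensor product of its children's outputs. The **width** of a node is the number of rows of its matrix. Widths govern the cost, since the final output can always be compressed further by an ordinary OSE.

### Previous results

| Source | Width $m$ | Time for $x_1\otimes\dots\otimes x_c$ |
|---|---|---|
| Ahle–Knudsen [1] | $\tilde O(c\lambda/\varepsilon^2)$ | $\tilde O(cdm)$ for $d\le m$ |
| Ahle–Knudsen [1] | $\tilde O(c\lambda^2/\varepsilon^2)$ | $\tilde O(c(d+m))$ |
| Ahle et al. [2] | $\tilde O(c^4\lambda/\varepsilon^2)$ | $\tilde O(cm+c^5d/\varepsilon^2)$ |
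| Song et al. [3], only for spans of $\lambda$ powers $x^{\otimes c}$ | $\tilde O(c^2\lambda/\varepsilon^2)$ | $\tilde O(d+m)$ |
| Cazeaux et al. [4] | $O(c(\lambda+\log\frac1\delta)/\varepsilon^2)$ | dense tensor-train contractions |
| **Theorem 1** | $\tilde O((c+\lambda)/\varepsilon^2)$ | $\tilde O(c(d+m))$ |

Khatri–Rao sketches achieve $\tilde O(\lambda/\varepsilon^2)$ for fixed $c$ [5], but their dependence on $c$ is exponential [1]. Random tensor trains need bond dimension $\Omega(c)$ [6]. Kronecker products of independent sketches were studied in [7]. For Gaussian factors, the composition lemmas of [1] give $O(c(\lambda+\log(1/\delta))/\varepsilon^2)$ rows per factor. To my knowledge, no earlier bound is additive in $c$ and $\lambda$.

### New results

**Theorem 1 (fast sketch).** There is a tree sketch that is a $(\lambda,\varepsilon,\delta)$-OSE on $(\mathbb R^d)^{\otimes c}$ and has all widths equal to
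$$m=O\big((cL+\lambda\Lambda^5)/\varepsilon^2\big).$$
It can be applied to $x_1\otimes\dots\otimes x_c$ in time $O(c(d\log d+m\log m))$. A variant with widths $O(m)$ takes time $O(\varepsilon^{-1}\Lambda^2\sum_i\operatorname{nnz}(x_i)+cm\log m)$.

**Theorem 2 (sharp Gaussian bound).** Let $S_1,\dots,S_c\in\mathbb R^{m\times d}$ have independent $N(0,1/m)$ entries. If $m\ge Cm_*$, then $S_1\otimes\dots\otimes S_c$ is a $(\lambda,\varepsilon,\delta)$-OSE.

**Theorem 3 (optimal width).**

(a) Some tree sketch is a $(\lambda,\varepsilon,\delta)$-OSE with total width $O(cm_*)$ and output dimension $O((\lambda+\log(1/\delta))/\varepsilon^2)$.

(b) Let $\varepsilon\le1/4$, $\delta\le1/100$ and $d\ge Cm_*$. Suppose $T(S_1\otimes\dots\otimes S_c)$ is a $(\lambda,\varepsilon,\delta)$-OSE, where $S_i\in\mathbb R^{m_i\times d}$ and the joint law of $T,S_1,\dots,S_c$ is arbitrary. Then $\sum_i m_i=\Omega(cm_*)$.

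Every tree sketch has the form in (b), so Theorems 2 and 3(a) are optimal up to constants in that range. They use dense matrices. The fast sketch has the optimal $c$ term and loses logarithms only in the $\lambda$ term.

For example, take $\lambda=c$ and constant $\varepsilon$, and ignore logarithms. The width drops from $c^2$ to $c$, and the time beyond reading the input drops from at least $c^3$ to $c^2$. For tensor powers with very large $d$, the algorithm of [3] remains faster because it reads $x$ only once.

### Method

Let $U$ be the current image of an orthonormal basis of the subspace. Applying a matrix $G$ to some tensor factors changes the error $X=U^TU-I$ by
$$D=U^T(\Delta\otimes I)U,\qquad \Delta=G^TG-I. \tag{1}$$
For a single factor sketched to dimension $m$, the variance $\|\mathbb ED^2\|$ can have order $\lambda/m$. Section 2 shows that the variances of $c$ disjoint factors nevertheless sum to a matrix of norm $O((\lambda+c)/m)$. The subspace changes after every step, so we process the factors in random order. Each conditional variance is then an average to which this bound applies.

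## 2. The key inequality

Let $H=H_0\otimes H_1\otimes\dots\otimes H_k$. For $1\le i\le k$, let $\{E_\alpha:\alpha\in I_i\}$ be a Frobenius-orthonormal basis of the symmetric matrices on $H_i$. The sets $I_i$ are disjoint. Each $E_\alpha$ acts as the identity on the other factors, and $\operatorname{Tr}_i$ denotes the partial trace over $H_i$.

**Lemma 4.** For every $v\in H$ and every linear map $W$ into $H$ of rank at most $r$,
$$\sum_{i=1}^k\sum_{\alpha\in I_i}\|W^TE_\alpha v\|^2\le3(r+k)\|W\|^2\|v\|^2 .$$

The proof was inspired by Christiansen's anticommutator argument for fermionic two-body operators [8].

*Proof.* Assume $\|W\|=\|v\|=1$. Let $B$ have columns $E_\alpha v$. Its block $B_i$ of columns indexed by $I_i$ has norm at most $1$, because $\|Av\|\le\|A\|_F$ for any matrix $A$ on $H_i$.

Let $P$ be the orthogonal projection onto the row space of $W^TB$, so $\operatorname{Tr}P=\|P\|_F^2\le r$. The sum in the lemma equals $\|W^TBP\|_F^2$, which is at most
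$$F:=\|BP\|_F^2=\sum_{\alpha,\beta}P_{\alpha\beta}\langle v,E_\alpha E_\beta v\rangle .$$
Write $P=P'+P''$, where $P'$ consists of the diagonal blocks $P_{ii}$. These blocks contribute $\sum_i\operatorname{Tr}(B_i^TB_iP_{ii})\le r$ to $F$. For $i\ne j$, define the symmetric operators
$$h_{ij}=\sum_{\alpha\in I_i,\ \beta\in I_j}P_{\alpha\beta}E_\alpha E_\beta,\qquad T_i=\sum_{j\ne i}h_{ij}.$$
By Cauchy–Schwarz,
$$F\le r+\sum_i\langle v,T_iv\rangle\le r+\sqrt k\,\Big(\sum_i\langle v,T_i^2v\rangle\Big)^{1/2}. \tag{2}$$

Fix $i$, and let $\Gamma$ denote partial transposition on $H_i$. Let $K_{ab}=e_ae_b^T-e_be_a^T$ act on $H_i$. Every $Z\succeq0$ satisfies
$$I\otimes\operatorname{Tr}_iZ-Z^\Gamma=\sum_{a<b}K_{ab}ZK_{ab}^T\succeq0. \tag{3}$$
This is the complete positivity of the Werner–Holevo map, and the identity follows by expanding.

For $j\ne l$ we have $(h_{ij}h_{il})^\Gamma=h_{il}h_{ij}$. Indeed, transposition reverses the two symmetric factors on $H_i$, while the factors on $H_j$ and $H_l$ commute. The cross terms therefore cancel, leaving
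$$T_i^2-(T_i^2)^\Gamma=\sum_{j\ne i}\big(h_{ij}^2-(h_{ij}^2)^\Gamma\big).$$
Take Frobenius norms on $H_i\otimes H_j$. Since $\Gamma$ preserves them, both $h_{ij}^2$ and $(h_{ij}^2)^\Gamma$ have operator norm at most $\|h_{ij}\|_F^2=\|P_{ij}\|_F^2$. With (3), this gives
$$T_i^2\preceq I\otimes\operatorname{Tr}_i(T_i^2)+2\sum_{j\ne i}\|P_{ij}\|_F^2\,I.$$

Now $T_i=\sum_{\alpha\in I_i}E_\alpha Y_\alpha$, where $Y_\alpha=\sum_\beta P''_{\alpha\beta}E_\beta$ acts trivially on $H_i$. By orthonormality, $I\otimes\operatorname{Tr}_i(T_i^2)=\sum_{\alpha\in I_i}Y_\alpha^2$. The vectors $Y_\alpha v$ are the columns of $BP''$, so
$$\sum_i\langle v,T_i^2v\rangle\le\|BP''\|_F^2+2\|P''\|_F^2 .$$
Each column of $P'$ is supported in one block. Hence $\|BP'\|_F\le\|P'\|_F$, and $\|BP''\|_F\le\sqrt F+\|P'\|_F$. Since $\|P'\|_F^2+\|P''\|_F^2\le r$, the last display is at most $(\sqrt F+\sqrt{2r})^2$. Substituting in (2),
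$$F\le r+\sqrt{kF}+\sqrt{2kr}\le r+\frac{k+F}{2}+k+\frac r2 .$$
Thus $F\le3(r+k)$. ∎

## 3. The fast sketch

### 3.1 A composition theorem

A **gate** is a random matrix $G$ that acts on two tensor factors and replaces them by one. A gate on a single factor is regarded as having second factor $\mathbb R$. We say that $G$ has **variance $\nu$** if $\Delta=G^TG-I$ has mean zero and, for every symmetric $A$,
$$\mathbb E(\operatorname{Tr}A\Delta)^2\le\nu\big(\|A\|_F^2+\|\operatorname{Tr}_1A\|_F^2+\|\operatorname{Tr}_2A\|_F^2\big). \tag{4}$$
A **layer** is a set of gates acting on disjoint factors.

**Theorem 5.** Consider $N$ independent gates arranged in $h$ layers. Put $\eta=\varepsilon/(CL)$ and $\delta'=(\eta\delta/(4N\lambda^2))^2$. Suppose that every gate is a $(\lambda,\eta,\delta')$-OSE and has variance $\nu$, where
$$\nu\,\big(N+\lambda h\log(2N)\big)\le\varepsilon^2/(CL).$$
Then their composition is a $(\lambda,\varepsilon,\delta)$-OSE.

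The accuracy $\eta$ required of each gate does not depend on the number of gates.

*Proof.* Apply the layers in turn, and the gates within each layer in an independent uniformly random order. This does not change the final map. Let $U_t$ be the image of the basis after $t$ gates. Then $X_t=U_t^TU_t-I$ is a martingale with increments $D_t$ as in (1).

Stop the martingale the first time $\|X_t\|>1$. Consider a step taken before stopping, and condition on the past, so that $\|U\|^2\le2$.

*Variance.* Suppose $k$ gates remain in the current layer, and let $x$ be a unit vector. For one gate on $H_1\otimes H_2$, apply (4) to each coordinate of $Dx$ and expand the three Frobenius norms in orthonormal bases. This gives
$$\mathbb E\|Dx\|^2\le\nu\sum_\alpha\|U^TE_\alpha Ux\|^2,$$
where $E_\alpha$ runs through bases of the symmetric matrices on $H_1\otimes H_2$, on $H_1$, and on $H_2$.

Average over the $k$ remaining gates. Apply Lemma 4 once to their $k$ input spaces and once to their $2k$ individual factors. We obtain
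$$\|\mathbb ED^2\|\le\frac{4\nu}{k}\big(3(\lambda+k)+3(\lambda+2k)\big)=\nu\Big(\frac{24\lambda}{k}+36\Big).$$
The predictable quadratic variation therefore has norm at most
$$\sigma^2:=\nu\big(36N+24\lambda h(1+\log N)\big)=O\big(\varepsilon^2/(CL)\big).$$

*Size of an increment.* Condition also on which gate comes next. As in [1], split $U$ into blocks $U_z$ indexed by a basis of the untouched factors. Then
$$D=\sum_zU_z^T\Delta U_z,\qquad \sum_zU_z^TU_z\preceq2I.$$
Let $Q_z$ be an orthonormal basis of the range of $U_z$, and put $\xi_z=\|Q_z^T\Delta Q_z\|$. By assumption, $\Pr[\xi_z>\eta]\le\delta'$.

Each entry of $Q_z^T\Delta Q_z$ equals $\operatorname{Tr}A\Delta$ for a symmetric $A$ of trace norm at most $1$. Partial traces do not increase the trace norm, so (4) gives $\mathbb E\xi_z^2\le3\nu\lambda^2\le\lambda^2$. Since $\pm U_z^T\Delta U_z\preceq\xi_zU_z^TU_z$,
$$\|D\|\le2\eta+Y,\qquad Y=\sum_z\xi_z\mathbf 1_{\xi_z>\eta}\|U_z\|_F^2 .$$
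Cauchy–Schwarz gives $\mathbb EY\le2\lambda^2\sqrt{\delta'}$. If $\|D\|>4\eta$ then $\|D\|\le2Y$, so
$$\mathbb E\big[\|D\|\mathbf 1_{\|D\|>4\eta}\big]\le\eta\delta/N. \tag{5}$$

*Concentration.* Let $D_t'=D_t\mathbf 1_{\|D_t\|\le4\eta}$. By (5), we have $D'_t=D_t$ for all $t$ except with probability $\delta/4$. Also by (5), the conditional means of the $D_t'$ have total norm at most $\eta$.

Subtracting these means gives martingale differences $D_t''$ of norm at most $5\eta$, with predictable quadratic variation at most $\sigma^2I$. The matrix Freedman inequality [9] gives
$$\Pr\Big[\Big\|\sum_tD_t''\Big\|\ge\frac\varepsilon2\Big]\le2\lambda\exp\Big(-\frac{\varepsilon^2/8}{\sigma^2+5\eta\varepsilon/6}\Big)\le\frac\delta2 .$$
Outside these two failure events, the stopped martingale ends with norm at most $\varepsilon/2+\eta\le\varepsilon<1$. So it was never stopped, and the theorem follows. ∎

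### 3.2 Proof of Theorem 1

Pad with zeros and with factors $e_1$ so that $d$ and $c$ are powers of two. Use the complete binary tree of [2], which has $N=2c-1$ gates and $h=1+\log_2c$ layers.

At each node use an independent TensorSRHT [1, 2]. On $\mathbb R^{n_1}\otimes\mathbb R^{n_2}$, this gate samples $m$ rows of $\mathsf H_{n_1}\Sigma_1\otimes\mathsf H_{n_2}\Sigma_2$ uniformly with replacement and scales them by $m^{-1/2}$. Here $\mathsf H_n$ is the $\pm1$ Hadamard matrix, and $\Sigma_1,\Sigma_2$ are independent random sign diagonals. At a leaf, $n_2=1$. A product input requires two fast Hadamard transforms and $O(m)$ further operations. This gives the stated running time.

*The gate has variance $4/m$.* Given the signs, the sampled rows $z$ are independent and satisfy $\mathbb Ezz^T=I$. Hence
$$\mathbb E(\operatorname{Tr}A\Delta)^2=m^{-1}\,\mathbb E\big(\operatorname{Tr}A(zz^T-I)\big)^2.$$
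Unconditionally, $z=z_1\otimes z_2$ for independent uniform sign vectors. With $Y_i=z_iz_i^T-I$,
$$zz^T-I=Y_1\otimes I+I\otimes Y_2+Y_1\otimes Y_2 .$$
The three terms are uncorrelated. Viewed as a vector, $Y_i$ has covariance at most $2I$, so $Y_1\otimes Y_2$ has covariance at most $4I$. This proves (4) with $\nu=4/m$.

*The gate is an OSE.* We recall the standard argument. For unit $q$ and $p\ge2$, the tensor Khintchine inequality [1, Lemma 2] gives $\|\langle q,z\rangle\|_{L^p}\le p$. If $Q$ has at most $\lambda$ orthonormal columns, then $\|Q^Tz\|$ has $L^p$ norm at most $p\sqrt\lambda$.

Take $p=\log(2n_1n_2/\delta')$. With probability at least $1-\delta'/2$, all $n_1n_2$ rows satisfy $\|Q^Tz\|^2\le e^2p^2\lambda$. Given such signs, the matrix Chernoff bound [10] shows that the distortion exceeds $\eta$ with probability at most $2\lambda\exp(-\eta^2m/(3e^2p^2\lambda))$. So it suffices that
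$$m\ge C\lambda\eta^{-2}\log^3(2\lambda n_1n_2/\delta').$$

Let $m$ be the least power of two above $C_1(cL+\lambda\Lambda^5)/\varepsilon^2$. Then $\log(1/\delta')=O(\Lambda)$ and $\log m=O(\Lambda+\log C_1)$. For a large constant $C_1$, both hypotheses of Theorem 5 hold.

*Sparse inputs.* Replace the leaves by SparseStack matrices. These stack $s$ independent CountSketches, scaled by $s^{-1/2}$, and have $m'$ rows in total. Here $\Delta$ has zero diagonal, and its entries above the diagonal are centred and uncorrelated with variance $1/m'$. So (4) holds with $\nu=2/m'$.

By [11, Theorem 1.1], SparseStack is a $(\lambda',\eta,\delta')$-OSE for some parameters satisfying
$$s=O\big(\eta^{-1}\log(\lambda'/\delta')\big),\qquad \lambda'/\eta^2\le m'=O\big((\lambda'+\log(1/\delta'))/\eta^2\big).$$
Choose $\lambda'=\lceil\eta^2m\rceil\ge\lambda$. Then $m\le m'=O(m)$ and $s=O(\Lambda^2/\varepsilon)$. Pad the leaf outputs to a power of two and apply Theorem 5. ∎

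### 3.3 Polynomial kernels

**Corollary 6.** Let $x_1,\dots,x_n\in\mathbb R^d$, $K_{ij}=\langle x_i,x_j\rangle^c$ and $\mu>0$. Suppose $\operatorname{Tr}K(K+\mu I)^{-1}\le\lambda$. An oblivious sketch computes a matrix $Z$ such that, with probability at least $1-\delta$,
$$(1-\varepsilon)(K+\mu I)\preceq Z^TZ+\mu I\preceq(1+\varepsilon)(K+\mu I).$$
Its running time is $\tilde O\big(c\varepsilon^{-1}\sum_i\operatorname{nnz}(x_i)+nc(c+\lambda)\varepsilon^{-2}\big)$, where $\tilde O$ also hides powers of $\log n$.

The corresponding time in [2, Theorem 3] is $\tilde O\big(c^5\varepsilon^{-2}(\sum_i\operatorname{nnz}(x_i)+n\lambda)\big)$.

*Proof.* Let $A$ have columns $x_i^{\otimes c}$. Put $Z=SA$, where $S$ is the sparse sketch of Theorem 1 with parameters $(2\lambda,\varepsilon/2,\delta/n^2)$.

The matrix $V=A(K+\mu I)^{-1/2}$ satisfies $\|V\|\le1$ and $\|V\|_F^2\le\lambda$. Split its decreasing singular values into blocks of size $\lambda$, with maxima $\sigma_j$. Then $\sum_j\sigma_j^2\le\|V\|^2+\|V\|_F^2/\lambda\le2$.

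With probability at least $1-\delta$, $S$ embeds the span of the left singular vectors of every pair of blocks. Decompose $y=\sum_jy_j$ along the right singular blocks. Then
$$|y^TV^T(S^TS-I)Vy|\le\frac\varepsilon2\Big(\sum_j\sigma_j\|y_j\|\Big)^2\le\varepsilon\|y\|^2,$$
which is the claim. ∎

## 4. The sharp Gaussian bound

Freedman's inequality multiplies both $c$ and $\lambda$ by $\log\lambda$. We now use a potential that charges this logarithm only to $c$.

### 4.1 A potential

We add the square-root regularizer of Allen-Zhu, Liao and Orecchia [12] to the von Neumann entropy. Similar sums of scalar regularizers appear in bandit theory [13].

Let $a=\varepsilon/\sqrt\lambda$ and $b=\varepsilon/\log(2\lambda)$. For a symmetric $\lambda\times\lambda$ matrix $X$, define
$$f(X)=\max_{\sigma\succeq0,\ \operatorname{Tr}\sigma=1}\big\{\operatorname{Tr}\sigma X+2a\operatorname{Tr}\sigma^{1/2}-b\operatorname{Tr}\sigma\log\sigma\big\}.$$
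Then $f(0)\le3\varepsilon$, the function $f$ is $1$-Lipschitz in the operator norm, and $f(X)$ is at least the largest eigenvalue of $X$.

**Lemma 7.** For every $X$ there are positive definite matrices $\rho,R,B$ with
$$\operatorname{Tr}\rho=1,\quad \operatorname{Tr}B\le\operatorname{Tr}R\le\frac\lambda\varepsilon,\quad\|R\|\le\frac{\sqrt\lambda}{\varepsilon},\quad\|B\|\le\frac{\log(2\lambda)}{\varepsilon},$$
such that every symmetric $D$ with $\|R^{1/2}DR^{1/2}\|\le1/4$ satisfies
$$f(X+D)\le f(X)+\operatorname{Tr}\rho D+4\operatorname{Tr}\rho DBD. \tag{6}$$

*Proof.* The function $t\mapsto b\log t-at^{-1/2}$ is an increasing bijection from $(0,\infty)$ to $\mathbb R$. Hence there are a scalar $\mu$ and a matrix $\rho\succ0$ of trace one such that
$$X=\mu I+b\log\rho-R^{-1},\qquad R:=\rho^{1/2}/a.$$
Let $B=\min(R,1/b)$, defined spectrally. The trace and norm bounds follow. Taking $\sigma=\rho$ shows that $f(X)\ge\mu+a^2\operatorname{Tr}R$.

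Work in an eigenbasis of $R$, and call an index $j$ *heavy* if $R_j>1/b$. Let $D_2$ be the heavy–heavy block of $D$, and let $D_1=D-D_2$. The hypothesis gives $\|R^{1/2}D_2R^{1/2}\|\le1/4$. Therefore $\|D_2\|\le b$, and $Y=R^{1/2}D_1R^{1/2}$ has norm at most $1/2$.

Put $K=R^{-1}-D_1\succ0$. The objective defining $f(X+D)$ equals
$$\mu+\big[2a\operatorname{Tr}\sigma^{1/2}-\operatorname{Tr}\sigma K\big]+\big[\operatorname{Tr}\sigma(b\log\rho+D_2)-b\operatorname{Tr}\sigma\log\sigma\big].$$

Expanding $\|\sigma^{1/2}K^{1/2}-aK^{-1/2}\|_F^2\ge0$ bounds the first bracket by $a^2\operatorname{Tr}K^{-1}$. We have $K^{-1}=R^{1/2}(I-Y)^{-1}R^{1/2}$ and $(I-Y)^{-1}\preceq I+Y+2Y^2$. So the first bracket is at most
$$a^2\operatorname{Tr}R+\operatorname{Tr}\rho D_1+2\operatorname{Tr}\rho D_1RD_1 .$$
By the Gibbs variational principle and the Golden–Thompson inequality, the second bracket is at most
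$$b\log\operatorname{Tr}e^{\log\rho+D_2/b}\le b\log\operatorname{Tr}\rho e^{D_2/b}\le\operatorname{Tr}\rho D_2+b^{-1}\operatorname{Tr}\rho D_2^2 .$$

If $k$ is heavy and $j$ is not, then $\rho_jR_k\le\rho_kR_j$, because $\rho=a^2R^2$. Hence the two quadratic terms sum to at most
$$4\sum_{j}\sum_{k\text{ not heavy}}\rho_jR_kD_{jk}^2+\sum_{j,k\text{ heavy}}\rho_jb^{-1}D_{jk}^2\le4\operatorname{Tr}\rho DBD.\qquad∎$$

### 4.2 Proof of Theorem 2

We may assume that $\varepsilon\le1/100$ and that the basis $U_0$ has exactly $\lambda$ columns. We prove distortion $O(\varepsilon)$, which suffices after rescaling $\varepsilon$.

**Step 1: remove one direction at a time.** Embed each factor in $\mathbb R^{n_0}$ for a large $n_0$. Let $n_i$ be the current dimension of factor $i$. While some $n_i>m$, choose such an index with probability $n_i(n_i-1)/Z$, where
$$Z=\sum_{j:\,n_j>m}n_j(n_j-1).$$
Write $n=n_i$ and draw a uniform unit vector $u$ in that factor. Apply $\sqrt{n/(n-1)}\,(I-uu^T)$ to the factor, and replace the factor by $u^\perp$.

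The whole process applies $\bigotimes_i\sqrt{n_0/m}\,P_i$, where the $P_i$ are independent uniform projections of rank $m$. As $n_0\to\infty$, the compression of $(n_0/m)P_i$ to $\mathbb R^d$ converges in law to $S_i^TS_i$.

The errors $X_t$ form a martingale with increments (1), where $\Delta=(I-nuu^T)/(n-1)$ has norm $1$. Let $T$ be the first time $\|X_t\|>1$, or the final time if this never happens. Every step up to $T$ starts with $\|U\|^2\le2$, so $\|D\|\le2$.

For symmetric $A$ we have $\operatorname{Var}(u^TAu)\le2\|A\|_F^2/(n(n+2))$. Since $n\ge2$, it follows that
$$\mathbb E(\operatorname{Tr}A\Delta)^2\le\frac{2\|A\|_F^2}{n(n-1)} .$$
Let $x$ be a unit vector and $\Pi$ an orthogonal projection. Average over $i$ and apply Lemma 4 with $W=U\Pi$ and $v=Ux$. Conditionally on the past, this gives $\mathbb E\|\Pi Dx\|^2\le24(\operatorname{rank}\Pi+c)/Z$. Writing any $B\succeq0$ as $\int_0^{\|B\|}\mathbf 1_{B>y}\,dy$, we conclude that
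$$\mathbb E[x^TDBDx]\le24(\operatorname{Tr}B+c\|B\|)/Z. \tag{7}$$

**Step 2: the sum of the weights $1/Z$.** Let $\tau_t$ be the sum of $1/Z$ over the first $t$ steps, and let $\tau$ be its final value. Put $\theta=m^2/2$.

Until factor $i$ reaches dimension $m$, the process $\exp(\theta(\tau_t-2/n_i))$ is a supermartingale. Indeed, put $y=2\theta/(n_i(n_i-1))\le1$ and $\pi=n_i(n_i-1)/Z$. The expected ratio of successive values is
$$e^{\theta/Z}\big(1-\pi(1-e^{-y})\big)\le e^{\theta/Z-\pi y/2}=1.$$
So $e^{\theta\tau_t}$ has expectation at most $e^{2\theta/m}$ at the time factor $i$ finishes. Summing over $i$ gives $\mathbb Ee^{\theta\tau}\le ce^{2\theta/m}$. By Jensen's inequality,
$$\mathbb E\tau\le\frac2m+\frac{2\log c}{m^2}\le\frac4m . \tag{8}$$

**Step 3: large steps are rare.** Take $\rho,R,B$ from Lemma 7 at the current $X$. Call a step *bad* if $\|R^{1/2}DR^{1/2}\|>1/4$. Condition on the past and on $i$.

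Put $s=\sqrt\lambda/\varepsilon$, $V=UR^{1/2}$ and $\phi(u)=\|(u^T\otimes I)V\|$. Then $\|V\|^2\le2s$ and $\|V\|_F^2\le2\lambda/\varepsilon$. The matrix $R^{1/2}DR^{1/2}$ is a difference of two positive semidefinite matrices, of norms at most $2s/m\le1/4$ and $2\phi(u)^2$. A bad step therefore has $\phi(u)>1/4$.

The function $\phi$ is $\|V\|$-Lipschitz, and $\mathbb E\phi\le\|V\|_F/\sqrt n\le1/8$. By Lévy's concentration inequality on the sphere, the step is bad with probability at most $2e^{-\kappa n/s}$, for an absolute $\kappa>0$.

Each pair $(i,n)$ occurs at most once. The expected number of bad steps is therefore at most
$$2c\sum_{n>m}e^{-\kappa n/s}\le\frac{2cs}{\kappa}e^{-\kappa m/s}\le\frac1s\le\varepsilon. \tag{9}$$
Here we used $m\ge C(s^2+c)$, which implies $m/s\ge C(s+\sqrt c)/2$.

**Step 4: constant success probability.** On a bad step, (6) still holds with $4$ added to its right side, because $f$ is $1$-Lipschitz and $\|D\|\le2$. The linear term in (6) has conditional mean zero. Summing up to $T$ and using (7)–(9),
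$$\mathbb Ef(X_T)\le3\varepsilon+\frac{96(\lambda+c\log(2\lambda))}{\varepsilon}\cdot\frac4m+4\varepsilon\le8\varepsilon .$$
The same argument applies to $-X_t$. So the expected difference between the largest and smallest eigenvalues of $X_T$ is at most $16\varepsilon$.

Taking $x=e_1$ and $B=e_1e_1^T$ in (7) gives $\mathbb E(X_T)_{11}^2\le96(1+c)/m\le\varepsilon^2$. This entry lies between the extreme eigenvalues, so $\mathbb E\|X_T\|\le17\varepsilon$.

With probability at least $1/2$, we thus have $\|X_T\|\le34\varepsilon<1$, and then $T$ is the final time. Let $n_0\to\infty$. Since the event is closed, $S=\bigotimes_iS_i$ satisfies
$$\Pr\big[\|U_0^TS^TSU_0-I\|\le34\varepsilon\big]\ge1/2. \tag{10}$$

**Step 5: high probability.** Regard $g=\max_{\|x\|=1}\big|\|SU_0x\|-1\big|$ as a function of the standard Gaussian entries of the matrices $\sqrt mS_i$. Let $S^{(i)}$ be $S$ with $S_i$ replaced by the identity.

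In the $i$th group of variables, $g$ is Lipschitz with constant $\|S^{(i)}U_0\|/\sqrt m$. So, almost everywhere,
$$\|\nabla g\|^2\le\frac1m\sum_i\|S^{(i)}U_0\|^2.$$
Take $p=\max(2,\log(1/\delta))$. Averaging $U_0^TS^TSU_0$ over $S_i$ gives the Gram matrix of $S^{(i)}U_0$. By Jensen's inequality, the $L^p$ norm of $\|S^{(i)}U_0\|$ is at most that of $\|SU_0\|$, hence at most $1+\|g\|_{L^p}$.

The Maurey–Pisier inequality [14] states that $\|g-\mathbb Eg\|_{L^p}\le C_0\sqrt p\,\big\|\|\nabla g\|\big\|_{L^p}$ for an absolute $C_0$. Therefore
$$\|g-\mathbb Eg\|_{L^p}\le C_0\sqrt{cp/m}\,(1+\|g\|_{L^p})\le\varepsilon(1+\|g\|_{L^p}).$$
By (10), $g\le34\varepsilon$ with probability at least $1/2$. So $\mathbb Eg\le34\varepsilon+2\,\mathbb E|g-\mathbb Eg|$. Together these give
$$\|g\|_{L^p}\le34\varepsilon+3\varepsilon(1+\|g\|_{L^p}),$$
and hence $\|g\|_{L^p}\le40\varepsilon$. By Markov's inequality, $g\le40e\varepsilon$ with probability at least $1-\delta$. The distortion is then at most $2g+g^2=O(\varepsilon)$. ∎

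## 5. Optimal width

### Proof of Theorem 3(a)

Pad $c$ to a power of two and use a complete binary tree of independent Gaussian matrices. Number the layers upwards from $j=0$. Layer $j$ is a Kronecker product of $c/2^j$ matrices.

Conditionally on the earlier layers, apply Theorem 2 to the current image of the subspace. Use accuracy $\varepsilon/(8(j+1)^2)$ and failure probability $\delta/2^{j+2}$ below the root. Use $\varepsilon/4$ and $\delta/2$ at the root.

The accuracies sum to less than $\varepsilon/2$, so the total distortion is at most $\varepsilon$. The failure probabilities sum to at most $\delta$. Layer $j$ has width $O((j+1)^5m_*)$, so the total width is
$$\sum_j c2^{-j}\,O\big((j+1)^5m_*\big)=O(cm_*).$$
The root has width $O((\lambda+L)/\varepsilon^2)=O((\lambda+\log(1/\delta))/\varepsilon^2)$. ∎

### Proof of Theorem 3(b)

Write $S=T(S_1\otimes\dots\otimes S_c)$ and $\bar m=c^{-1}\sum_im_i$. We may assume $\bar m\le m_*$.

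*The $\lambda$ term.* Fixing all inputs except the $i$th to $e_1$ gives an OSE on $\mathbb R^d$ of rank at most $m_i$. Nelson and Nguyen [15] show that for $\varepsilon,\delta<1/3$ such an OSE needs rank $\Omega(\min(d,\lambda/\varepsilon^2))$. Hence $\bar m=\Omega(\lambda/\varepsilon^2)$.

*The $cL$ term.* Let $x=g_1\otimes\dots\otimes g_c$, with independent $g_i\sim N(0,I_d/d)$. Apply the OSE property to the span of $\lambda$ independent copies of $x$. By averaging, some fixed realization of $(T,S_1,\dots,S_c)$ preserves all their squared norms within $1\pm\varepsilon$ with probability at least $1-\delta$. Fix this realization. Its failure probability $q$ on one copy satisfies $(1-q)^\lambda\ge1-\delta$, so $q\le2\delta/\lambda$.

Apply Theorem 2 to the $d\times1$ matrices $g_i$, with subspace dimension $1$ and failure probability $\delta/\lambda$. Since $d\ge Cm_*$, it gives $|\|x\|^2-1|\le\varepsilon$ except with probability $\delta/\lambda$. Thus, under the law $\mathbb P$ of $(g_i)$, the event
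$$\mathcal E=\{(1-\varepsilon)^2\le\|Sx\|^2\le(1+\varepsilon)^2\}$$
has probability at least $1-3\delta/\lambda$.

There are $k\ge c/2$ indices with $m_i\le2\bar m$. For each of them, multiply the component of $g_i$ in the row space of $S_i$ by $e^{-t/2}$, where $t=5\varepsilon/k$. Call the resulting law $\mathbb Q$.

This operation multiplies $\|Sx\|^2$ by $e^{-5\varepsilon}$. Since $e^{-5\varepsilon}(1+\varepsilon)^2<(1-\varepsilon)^2$ for $\varepsilon\le1/4$, we have $\mathbb Q(\mathcal E)\le3\delta/\lambda$. At most $2k\bar m$ Gaussian coordinates were rescaled, so
$$\operatorname{KL}(\mathbb Q\|\mathbb P)\le k\bar m(e^{-t}-1+t)\le k\bar mt^2/2\le25\bar m\varepsilon^2/c .$$
The Bretagnolle–Huber inequality [16] states that $\mathbb P(\mathcal E^c)+\mathbb Q(\mathcal E)\ge\frac12e^{-\operatorname{KL}(\mathbb Q\|\mathbb P)}$. Since $\delta\le1/100$, it follows that
$$\bar m\ge\frac{c}{25\varepsilon^2}\log\frac{\lambda}{12\delta}\ge\frac{cL}{75\varepsilon^2}.$$
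The two bounds together give $\bar m=\Omega(m_*)$. ∎

**Remark (the shape of the tree matters).** The sequential construction of [1] with Gaussian gates of width $m$ does need the product $c\lambda$. Let $2\le\lambda\le\min(d,m)$, and let only the innermost input vary. The sketch then acts as a product of $c$ independent Gaussian matrices. Its Gram determinant has expectation
$$\prod_{j<\lambda}(1-j/m)^c\le e^{-c\lambda(\lambda-1)/(2m)}.$$
For a $(\lambda,\frac12,\frac12)$-OSE this expectation must be at least $2^{-\lambda-1}$, which forces $m=\Omega(c\lambda)$.
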